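\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\inte}{int}
\newcommand{\BF}{\mathbb F}
\newcommand{\mD}{\mathcal D}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\numberwithin{equation}{section}

\begin{document}

\title{On common stabilizations of tunnel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heegaard splittings of a closed 3-manifold with $p$ and $q$ one-handles are conjectured to have a common stabilization with $p+q$ one-handles. We show that this statement is false for manifolds with boundary. Two tunnel systems with $t$ arcs each can require $3t-O(\sqrt t)$ arcs to become equivalent.
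\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \emph{tunnel system} of a compact 3-manifold with boundary is a set of disjoint properly embedded arcs whose exterior is a handlebody. We prove

\begin{theorem}\label{main}
For every integer $t\ge 100$ there is a compact orientable irreducible 3-manifold with two tunnel systems, of $t$ arcs each, such that every common stabilization has at least $3t-32\sqrt t$ arcs.
\end{theorem}

\begin{remarks}
i) Common stabilizations exist by the Reidemeister--Singer theorem. Finding the smallest one is among the problems raised by Colding, Gabai and Ketover \cite{CGK}. For splittings of genus $p\ge q$ of a closed manifold, Rubinstein and Scharlemann \cite{RS} bound its genus by $5p+8q-9$ in the non Haken case, and Johnson's preprint \cite{Jo2} gives $\frac32p+2q-1$ in general. Hass, Thompson and Thurston \cite{HTT} showed that $p+q$ can be needed. Further examples are due to Bachman \cite{Ba}, Johnson \cite{Jo1}, Takao \cite{Ta1} and, for tunnel systems of knots, Mossessian \cite{Mos}. The conjecture that $p+q$ always suffices appears, in an equivalent form, as \cite[Conjecture 5]{Ta2}.

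ii) A genus $p$ splitting of a closed manifold amounts to a tunnel system with $p$ arcs in the complement of a ball. So the conjecture says that systems with $p$ and $q$ arcs have a common stabilization with $p+q$ arcs when the boundary is a sphere. By Theorem \ref{main}, for general boundary this bound fails by a factor tending to $3/2$. We know of no earlier example in which it fails.

iii) Two generating sets of a group become Nielsen equivalent when each is enlarged to their union, so Nielsen classes cannot give such a result. Geometrically the union can be far from a tunnel system. A tunnel system is a stabilization of any tunnel system that it contains \cite{ST}. Hence however our two systems are made disjoint, the exterior of their union has tunnel number at least $t-32\sqrt t$.
\end{remarks}

\noindent\emph{Idea of Proof.} We construct two cobordisms $N$ and $S$, called \emph{sites}, each with an entrance, an exit and an annulus in its boundary. Built from entrance to exit, each site needs $m$ one-handles. Built backwards it needs only a few. If the annuli of $N$ and $S$ are glued together, then about $m$ one-handles suffice to build both forwards.

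Put $k$ such pairs in series, and join the last exits to those of a second copy of the series along a surface of large genus. The result can be built from left to right or from right to left, with about $km$ one-handles either way. Instead of gluing the annuli directly, attach those of a left pair $N,S$ and a right pair $\bar N,\bar S$ to a solid torus in the cyclic order $N,\bar N,S,\bar S$. A 2-parameter sweepout argument turns a common stabilization into a handle decomposition which advances from both ends towards the middle. Halfway through, in all but one of the solid tori, one pair is finished and the other is not begun. Since a disc is planar, the finished part cannot connect its pair through the solid torus if the unfinished part does. So these four sites cost $3m$ one-handles rather than $2m$.

The saving along the annulus is a form of the tunnel number degeneration found by Morimoto \cite{Mo} and Kobayashi \cite{Ko2}; see also \cite{SW}. Controlling a stabilization by complicated gluings follows \cite{HTT} and \cite{Ba}, and our sweepout argument is adapted from Johnson \cite{Jo1}. The new ingredients are the sites, whose cost depends on direction, and the crossing of two degenerations.

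In \S1 we set up the count of handles, and in \S2 we prove the Cutting Lemma. The manifold and its two tunnel systems are built in \S3, and the lower bound is proved in \S4. The curve complex estimate is in the Appendix.

\begin{remark}
We do not settle the conjecture for closed manifolds. The boundary of our manifold has total genus a large multiple of $t$, so the examples also do not violate the bound $p+q$ when $p$ and $q$ denote the genera of the Heegaard surfaces instead of the numbers of arcs. We do not know whether the coefficient 3 is optimal.
\end{remark}

\section{Handle numbers and dividing surfaces}

Manifolds are compact and orientable. For a closed surface $F$ put $x(F)=-\chi(F)/2$. The \emph{total genus} of a surface is the sum of the genera of its components. We write $C|F$ for $C$ cut open along $F$.

\begin{definition}
A \emph{cobordism} is a 3-manifold $C$ whose boundary components are divided into the \emph{incoming} ones $\partial_-C$ and the \emph{outgoing} ones $\partial_+C$. Either set may be empty. The \emph{handle number} $h(C)$ is the minimum of
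$$\#(\text{1-handles})-\#(\text{0-handles})$$
over the handle decompositions of $C$ built on a collar of $\partial_-C$. If $C$ is connected, this is the minimum of $x(H)-x(\partial_-C)$ over the Heegaard surfaces $H$ of $(C;\partial_-C,\partial_+C)$. Put $e(C)=x(\partial_+C)-x(\partial_-C)$.
\end{definition}

A tunnel system of $M$ with $n$ arcs determines a Heegaard surface $H$ of $(M;\partial M,\emptyset)$ with $x(H)=x(\partial M)+n$. Equivalence and stabilization of tunnel systems mean isotopy and stabilization of these surfaces.

\begin{lemma}\label{basic}
i) If $C$ is obtained by gluing some outgoing components of $C_1$ to incoming components of $C_2$, then $h(C)\le h(C_1)+h(C_2)$.

ii) If $C$ is connected and has a boundary component of positive genus, then $h(C)\ge\max\{0,e(C)\}$.

iii) If $C$ is connected, $\partial_-C\ne\emptyset$ and $V$ is a local system of finite dimensional vector spaces on $C$, then
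$$\dim\ker\big(H_1(\partial_+C;V)\to H_1(C;V)\big)\le h(C)\dim V.$$
\end{lemma}

\begin{proof}
For i) stack the decompositions. In ii) a Heegaard surface $H$ has positive genus, so $x(H)\ge x(\partial_\pm C)$. In iii) there is a decomposition with $h(C)$ one-handles and no 0-handles. Its dual shows that $H_2(C,\partial_+C;V)$ has dimension at most $h(C)\dim V$, and this group maps onto the kernel.
\end{proof}

Let $D$ be a properly embedded disc in $C$. Scharlemann's form \cite[Theorem 1.3]{Sc} of the theorem of Haken and Casson--Gordon \cite{CaGo} says that any Heegaard surface can be isotoped to meet $D$ in at most one circle, with the resulting annulus of $D$ vertical in its compression body. Reducible manifolds and spherical boundary components are allowed. Surgering a minimal Heegaard surface along $D$ gives
\begin{equation}\label{haken}
h(C|D)\le h(C)-1\ \text{ if }\partial D\subset\partial_+C,\qquad h(C|D)\le h(C)\ \text{ if }\partial D\subset\partial_-C.
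\end{equation}
Here the new boundary components have the type of the one that was cut. If $D$ misses the Heegaard surface, then it cuts off a punctured ball and \eqref{haken} is immediate.

\begin{definition}
A \emph{dividing surface} is a closed, possibly disconnected surface $\Sigma\subset\inte C$ together with a decomposition $C=C^-\cup_\Sigma C^+$ in which $\partial_\pm C\subset C^\pm$. We call $C^-$ the \emph{lower} and $C^+$ the \emph{upper} side. They are cobordisms, with $\Sigma$ outgoing in $C^-$ and incoming in $C^+$. The \emph{cost} of $\Sigma$ is $c(\Sigma)=h(C^-)+h(C^+)$.
\end{definition}

A Heegaard surface $H$ has $c(H)\le x(H)-x(\partial_-C)$.

\begin{lemma}\label{surgery}
Neither the cost nor the total genus of a dividing surface is increased by

i) surgery along a disc on either side;

ii) deleting a sphere component which bounds a ball, together with all components inside that ball.
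\end{lemma}

\begin{proof}
The claim about genus is clear. If the disc lies in $C^-$, then $h(C^-)$ drops by at least one by \eqref{haken}. The new upper side is built from the new surface by one 1-handle followed by $C^+$. If the disc lies in $C^+$, then $h(C^+)$ does not increase and $C^-$ gains a 2-handle. This proves i).

In ii), deleting the components in the interior of the ball does not increase the cost, by Lemma \ref{basic} i). If the ball is now lower, then it contributes $-1$, and moving it to the upper side adds a 0-handle there. If it is upper, then it contributes $0$, and moving it adds a 3-handle to the lower side.
\end{proof}

\section{Cutting Lemma}

\begin{definition}
Let $\phi$ be a connected properly embedded surface of genus at least 3 in $C$. A simple closed curve in $\phi$ is \emph{essential} if it is neither trivial nor peripheral. We call $\phi$ a \emph{barrier} if it has compressing discs on both sides and all its compressing discs have essential boundary. Let $\mD_0$ and $\mD_1$ be the sets of boundaries of the discs on the two sides, and let $d(\phi)$ be the distance between these sets in the curve graph of $\phi$.

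A \emph{spine} of $\phi$ is a connected graph in $\inte\phi$ whose complementary regions are discs and collars of boundary components. Any two spines meet. A surface transverse to $\phi$, with boundary disjoint from $\phi$, misses some spine if and only if it meets $\phi$ in no essential curve.
\end{definition}

Given a product neighborhood $\phi\times I$, we call the surfaces $\phi_y=\phi\times y$ its \emph{leaves}. The next lemma is proved in the Appendix.

\begin{lemma}\label{barrier}
Let $\phi$ be a barrier with $d(\phi)>6\gamma+11$. Let $\{H_u\}$ be either a smooth family of closed connected surfaces of genus at most $\gamma$ in $\inte C$, parametrized by a point, an interval or a rectangle, or a single properly embedded disc with boundary disjoint from $\phi$. Then a thin collar of $\phi$ can be enlarged, after an arbitrarily small perturbation, to a product $\phi\times I$ such that each $H_u$ misses a spine of some leaf. The product can be chosen in any neighborhood of the union of the collar and two compressing discs on opposite sides.
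\end{lemma}

\begin{definition}
A \emph{sweepout} of a connected cobordism is a smooth function $f:C\to[0,1]$ for which each $v\in(0,1)$ is a regular value with $f^{-1}(v)$ a Heegaard surface, while $f^{-1}(0)$ and $f^{-1}(1)$ are the unions of $\partial_-C$ and $\partial_+C$ with finite graphs. Given a product $\phi\times I$, put
$$\alpha(f)=\inf_K\max_Kf,\qquad\omega(f)=\sup_K\min_Kf,$$
where $K$ ranges over the spines of all leaves. A dividing surface \emph{crosses} $\phi$ if a spine of some $\phi_y$ lies in the interior of its lower side and a spine of some $\phi_{y'}$ lies in the interior of its upper side. The crossing is \emph{positive} if $y<y'$ and \emph{negative} if $y>y'$. Thus $f^{-1}(v)$ crosses $\phi$ exactly when $\alpha(f)<v<\omega(f)$.
\end{definition}

\begin{lemma}\label{crossing}
Let $\phi$ be a closed barrier with $d(\phi)>6\gamma+11$, and let $f_s$, $s\in[0,1]$, be the images of a sweepout of genus at most $\gamma$ under an ambient isotopy. Then the product of Lemma \ref{barrier} can be chosen so that $\alpha(f_s)<\omega(f_s)$ for all $s$.
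\end{lemma}

\begin{proof}
For each $s$, almost every leaf of the collar meets $f_s^{-1}\{0,1\}$ in a finite set, and so has a spine missing that set. By compactness there is $\epsilon>0$ with $\alpha(f_s)<1-\epsilon$ and $\omega(f_s)>\epsilon$ for all $s$. This persists when the collar is slightly perturbed and enlarged. Apply Lemma \ref{barrier} to the surfaces $f_s^{-1}(v)$ with $\epsilon\le v\le1-\epsilon$. If $\omega(f_s)\le v\le\alpha(f_s)$, then $f_s^{-1}(v)$ belongs to this family and meets every spine of every leaf, a contradiction.
\end{proof}

\begin{lemma}\label{cutting}(\textbf{Cutting Lemma})
Let $\phi$ be a closed barrier in a connected cobordism $C$, with $d(\phi)>6\gamma+11$.

i) If $C$ has a Heegaard surface of genus at most $\gamma$, then one copy of $\phi$ in $C|\phi$ can be declared incoming and the other outgoing in such a way that $h(C|\phi)\le h(C)$.

ii) Let $H_0$ and $H_1$ be isotopic Heegaard surfaces of genus at most $\gamma$ which cross a collar of $\phi$ positively and negatively. Suppose that $n=x(H_0)-x(\partial_-C)$ is less than $2\genus(\phi)-1$. Then $h(C|\phi)\le n$ when both copies of $\phi$ are declared outgoing.
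\end{lemma}

\noindent\emph{Proof of i).} By Lemma \ref{crossing} some minimal genus Heegaard surface crosses $\phi$. It meets the two relevant leaves in trivial curves. Using Lemma \ref{surgery}, surger it off these leaves, compress it as far as possible between them and delete the spheres there. The resulting dividing surface has cost at most $h(C)$. It still separates the two leaves, so one of its components is parallel to $\phi$. Reglue its two sides along all the other components and apply Lemma \ref{basic} i).\qed
\vskip8pt

\noindent\emph{Proof of ii).} Let $f_0$ be a sweepout with $H_0$ as a level. Transport it by the isotopy to get $f_s$, so that $H_1$ is a level of $f_1$, and apply Lemma \ref{crossing}. The values of $s$ for which some level crosses positively form an open set containing 0. Those for which some level crosses negatively form an open set containing 1. The two sets cover $[0,1]$, so some $f_s$ has levels $v$ and $w$ crossing in opposite directions.

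Reversing the product if necessary, assume that $v\le w$ and that $v$ crosses positively. So there are $y_1<y_2$ with spines below and above $v$ respectively, and $z_1<z_2$ with spines above and below $w$ respectively. We have $y_1\ne z_1$. If $y_1<z_1$, then the spines at $y_1,z_1,z_2$ lie alternately on the two sides of the level $w$. If $z_1<y_1$, then those at $z_1,y_1,y_2$ lie alternately on the two sides of the level $v$.

Treat this level as in i), using all three leaves. We get a dividing surface of cost at most $n$, one of whose sides has a component $R=\phi\times[y,y']$. The remaining components reglue to $C|\phi$, so $h(R)+h(C|\phi)\le n$. Both terms are nonnegative by Lemma \ref{basic} ii). If $R$ were lower, then it would have no incoming boundary, and $h(R)\ge b_1(R)-1=2\genus(\phi)-1>n$. So $R$ is upper, and both copies of $\phi$ are outgoing in $C|\phi$.\qed

\section{Building the manifold}

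Fix integers $k\ge2$ and $g\ge1$, and put
$$m=2g,\qquad L=20kg,\qquad G=10L,\qquad\gamma=20kG.$$
Let $F_r$ be the closed surface of genus $r$ and $F_r^\circ$ the complement of an open disc in it. All gluings are chosen to give oriented manifolds.

\begin{definition}
The following five manifolds, for $r\ge G$, are the \emph{elementary pieces}. The boundary of each is divided into a connected \emph{face}, some \emph{annuli} and some \emph{ends}.

\vskip4pt
1) $P=F_r\times I$. The face is $F_r\times0$ and $F_r\times1$ is the \emph{large end}.

2) $A=(S^1\times I)\times I$. The face is $(S^1\times I)\times0$ and the rest of the boundary is the annulus.

3) $T=F_1^\circ\times I$. The face is $F_1^\circ\times0$, the annulus is $\partial F_1^\circ\times I$, and $F_1^\circ\times1$ is a \emph{small end}.

4) $U=F_{r+m}\times I$. The annuli are neighborhoods of $m$ disjoint curves in $F_{r+m}\times0$ with connected complement. That complement is the face, and $F_{r+m}\times1$ is the large end.

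5) Write $F_{r+g}=F_r^\circ\cup F_g^\circ$ and $F_g=D^2\cup F_g^\circ$. Glue $F_{r+g}\times I$ to $F_g\times I$ along $F_g^\circ\times0$ to get $\hat Z$. Its boundary consists of the large end $F_{r+g}$, the small end $F_g$, and the surface $F_r^\circ\cup D^2$. Let $\tau$ be a set of $m$ arcs cutting $F_g^\circ\times0$ into a disc $\Delta$, and let $Z$ be the exterior of $\tau$ in $\hat Z$. The annuli are the tubes around $\tau$, and the face is what remains of $F_r^\circ\cup D^2$.
\vskip4pt

We call $P$, $U$ and $Z$ the \emph{main pieces}.
\end{definition}

Each piece is irreducible and has incompressible face and ends. This needs an argument only for $Z$, which is the compression body made by joining collars of its two ends along $\Delta$. Its only compressing disc is $\Delta$. The core of an annulus represents in $\pi_1F_{r+g}*\pi_1F_g$ the product of a nontrivial element of each factor, so it cannot be homotoped off $\Delta$. Hence the face is incompressible.

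\begin{definition}
Let $\natural$ denote boundary connected sum along discs in the faces, called \emph{summing discs}. Define the \emph{halves}
$$N^\inn=Z\,\natural\,T,\qquad N^\out=U\,\natural\,T,\qquad S^\inn=P\,\natural\,\underbrace{A\,\natural\cdots\natural\,A}_{m}\,\natural\,T,\qquad S^\out=Z\,\natural\,T.$$
Each has $m+1$ annuli and a face of genus $r+1$ with $2m+1$ boundary circles. A \emph{site} is a manifold
$$N=N^\inn\cup_\phi N^\out\quad\text{or}\quad S=S^\inn\cup_\phi S^\out,$$
where the faces are identified to a surface $\phi$ so that the $2m+2$ annuli join into a single annulus. This \emph{annulus of the site} runs from the small end of one copy of $T$ to that of the other. The large ends of the first and second half are the \emph{entrance} and the \emph{exit}. They have genus $r+g$ and $r+2g$ for $N$, and $r$ and $r+g$ for $S$.

A \emph{pin} is a union of two halves $(F_{r+2g}\times I)\,\natural\,(F_{r+g}\times I)$ along their faces, which form a closed surface $\phi$ of genus $2r+3g$.
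\end{definition}

By an outermost arc argument, the only compressing disc for the face of a half with two summands is the summing disc. In every half the boundary circles of the face are homotopically nontrivial. So in each site and pin $\phi$ is a barrier.

\begin{lemma}\label{gluing}
The gluing maps can be chosen with the following properties.

i) $d(\phi)>6\gamma+11$ in every site and pin.

ii) Every site $X$ carries a local system $V$ over $\BF_3$ for which the kernel of $H_1(\text{exit};V)\to H_1(X;V)$ has dimension at least $m\dim V$. For $N$ the system is trivial. For $S$ it has dimension two and the core of the annulus acts by $-1$.
\end{lemma}

\begin{proof}
For $N$ and for pins, each side of $\phi$ has a single disc, and i) follows because the curve graph has infinite diameter. Property ii) holds for every $N$. Indeed, the cores of the $m$ annuli of $U$ are isotopic to independent curves in the exit, and each is parallel along the annulus of the site to the boundary of a one-holed torus.

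\vskip6pt
\noindent\emph{Step 1: a gluing for $S$ with property ii).} Let $\phi$ be the face of $S^\out$. It contains a one-holed torus $T_0$ in the interior of the face of $T$, and a disjoint copy of $F_r^\circ$ which is parallel into the exit. Let $\epsilon:\pi_1(\phi\setminus\inte T_0)\to\{\pm1\}$ be trivial on $F_r^\circ$ and equal to $-1$ on each of the $2m+2$ boundary circles. Define $V$ to be $\epsilon\otimes\BF_3^2$ off $T_0$. Extend it over $T_0$ by sending the two generators to
\begin{equation}\label{matrices}
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
whose commutator is $-1$. The summing curve has trivial holonomy. The sign character on the face of $Z$ extends across the annuli, and then over $Z$ since $\partial\Delta$ is separating. So $V$ extends over $S^\out$.

Choose disjoint, homologically independent curves $e_1,\dots,e_m$ in $F_r^\circ$. They have dual curves in $F_r^\circ$, where $V$ is trivial. Thus they carry a subspace $E\subset H_1(\phi;V)$ of dimension $2m$, and their parallel copies carry a subspace of the same dimension in the homology of the exit.

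A gluing to $S^\inn$ is obtained from $m$ disjoint arcs $\beta_i$ pairing $2m$ boundary circles of $\phi$, and an arc from the remaining circle to $T_0$. Their neighborhoods, including the circles and $T_0$, become the faces of the summands $A$ and $T$. Fix a pairing for which the annuli join into one. Whatever arcs are used, the summing curves have trivial holonomy, so $V$ extends over $S^\inn$.

Join the two circles of the $i$-th pair by arcs to opposite sides of $e_i$, and let $R_i$ be a regular neighborhood of the result. Since the complement of the $e_i$ is connected, the $R_i$ can be chosen disjoint from each other, from $T_0$ and from the arc to $T_0$. Each $R_i$ is a four-holed sphere with $\epsilon=-1$ on all four boundary circles. Passing to the double cover, a four-holed torus, we see that $H_1(R_i;\epsilon\otimes\BF_3)\cong\BF_3^2$, where the curve of slope $a/b$ represents $\pm(a,b)$. Choose coordinates in which $e_i$ has slope $0/1$ and an arc joining the paired circles has slope $1/0$.

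Since $(3,2)\equiv(1,0)$ modulo 2, there is also an arc of slope $3/2$ joining these circles. Take it to be $\beta_i$. Since $(3,2)\equiv-(0,1)$ modulo 3, the summing curve around $\beta_i$ is homologous to $\pm e_i$ with twisted coefficients. It bounds a disc in $S^\inn$. So $E$ dies in $S^\inn$, which gives ii).

\vskip6pt
\noindent\emph{Step 2: making the distance large.} There are only finitely many isomorphism classes of pairs consisting of a two dimensional local system over $\BF_3$ on $\phi$ and a subspace of its first homology. So the pure mapping classes fixing the class of $(V,E)$ form a subgroup of finite index. Changing the gluing by one of them preserves ii). Orbits of this subgroup are coarsely dense in the curve graph, and $S^\out$ has only one disc. It therefore suffices to find curves arbitrarily far from the set $\mD$ of disc boundaries of $S^\inn$. We use the argument of Kobayashi \cite{Ko1} and Hempel \cite{He}.

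Regard $S^\inn$ as a ball with $m+2$ pieces attached, and cut the planar part of $\phi$ on this ball into pairs of pants. All the cuffs bound discs. A compressing disc meeting these discs minimally has no outermost subdisc in an elementary piece, since the faces are incompressible. So each curve of $\mD$ is a cuff, or contains an essential arc in one of the pants with both ends on the same cuff. In particular it is not \emph{full}, where full means that in each of these pants it contains arcs joining every two cuffs.

Fullness is a nonempty open condition on measured laminations and depends only on the support. Choose a full, minimal, filling lamination $\lambda$ and curves $c_j$ converging projectively to it. If $d(c_j,\mD)$ were bounded, then after passing to a subsequence we would have paths of a fixed length from $c_j$ to $\mD$ whose vertices converge projectively. Consecutive limits have intersection number zero, so all have the support of $\lambda$. The endpoints in $\mD$ would then eventually be full, a contradiction.
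\end{proof}

\begin{definition}
For $1\le i\le k$ let $N_i$ and $S_i$ be sites with $r=G+(i-1)g$, as in Lemma \ref{gluing}. Their disjoint union is the $i$-th \emph{left zone}. A copy $\bar N_i\sqcup\bar S_i$ is the $i$-th \emph{right zone}. On each side, join the two exits of zone $i$ to the two entrances of zone $i+1$ by a pin, for $1\le i<k$. Join the exits of the two zones numbered $k$ by the \emph{central pin}, and call its barrier $\phi_*$. The entrances of the two first zones are the four \emph{outer ends}.

For each $i$ take a solid torus $D_i\times S^1$ and four disjoint arcs in $\partial D_i$. Glue the annuli over these arcs to the annuli of
$$N_i,\qquad\bar N_{k+1-i},\qquad S_i,\qquad\bar S_{k+1-i}$$
in this cyclic order. Direct each arc from the small end in the first half of its site to that in the second half. We require the two arcs belonging to a zone to induce opposite orientations on $\partial D_i$. We say that left zone $i$ is \emph{tied} to right zone $k+1-i$. Let $M$ be the resulting manifold, with all of $\partial M$ incoming.
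\end{definition}

The boundary of $M$ consists of the four outer ends, $4k$ surfaces of genus $g$ and $4k$ surfaces of genus 2. The outer ends have total genus $4G+2g$. Hence
\begin{equation}\label{boundary}
\text{total genus of }\partial M\le4G+13kg,\qquad2x(\phi_*)-x(\partial M)=2.
\end{equation}

The barrier of a site has its boundary on a solid torus. Extend it to a properly embedded surface in $M$ by adding annuli $(\text{arc})\times S^1$, where the arcs run close to $\partial D_i$ and end in the next gap between the four arcs. The extended barriers are disjoint.

\begin{lemma}\label{irreducible}
$M$ is irreducible, and the ends and annuli of the sites are $\pi_1$-injective in $M$. The barriers of the pins and the extended barriers of the sites are barriers in $M$, of distance greater than $6\gamma+11$.
\end{lemma}

\begin{proof}
Let $H$ be a sphere in a site or pin, or a disc with boundary in one of its ends. By Lemma \ref{barrier} we may assume that $H$ meets $\phi$ only in trivial and peripheral curves. The halves are irreducible and peripheral curves do not compress, so an innermost disc argument moves $H$ into a half. There it is inessential. So sites and pins are irreducible with incompressible ends. The annulus of a site is incompressible because its core is parallel to the boundary of an end.

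Thus $M$ is a union of irreducible manifolds along incompressible surfaces. This gives the first sentence. It also shows that a compressing disc in $M$ for one of the barriers can be replaced by one inside the corresponding site or pin, on the same side and with isotopic boundary.
\end{proof}

\begin{lemma}\label{upper}
If $t\ge k(m+25)$, then $M$ has two tunnel systems with $t$ arcs whose Heegaard surfaces cross a collar of $\phi_*$ in opposite directions.
\end{lemma}

\begin{proof}
We build $M$ on a collar of $\partial M$ without 0-handles, using three observations.

a) A half of a site, other than $S^\inn$, is obtained from collars of its closed ends by at most three 1-handles. One is needed for $\Delta$ and two for the handlebody $T$.

b) Gluing $Z\,\natural\,T$ or $S^\inn$ along its face, or $U\,\natural\,T$ along its face and annuli, to the outgoing boundary of a cobordism takes at most one 1-handle. Indeed, the summing discs are 2-handles, and then every piece except $Z$ is a collar of the surface along which it is glued. For $Z$, a 1-handle through the disc $D^2$ joins the face to the collar of the small end. What remains of $\hat Z$ is a collar of the large end in which the arcs $\tau$ are trivial, and their exterior is added by $m$ two-handles.

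c) Identifying two annuli in the outgoing boundary takes one 1-handle and one 2-handle. Closing an outgoing component against the collar of a component of $\partial M$ takes one 1-handle, some 2-handles and a 3-handle.

By the choice of directions, $N_i\cup(D_i\times S^1)\cup S_i$ is homeomorphic to the union of $N_i$ and $S_i$ along their annuli, with first half matched to first half and second half to second half. Build it from its entrances as follows. First build $N^\inn$ by a). Next attach $S^\inn$ along its annuli. Each $A$ is a collar of its annulus, so together with its summing disc it is a single 1-handle, and $T$ takes three by a) and c). Then glue on $S^\out$ and $N^\out$, in this order, by b). This uses at most $m+8$ one-handles in all. A right zone can be built from its exits with at most 8 one-handles, by a) and b). A pin takes one in either direction.

Now build the left zones and pins in increasing order, then the central pin, then the right zones and pins in decreasing order. Glue the $2k$ annuli of the right sites, and close the $4k$ genus two components and the two right outer ends, by c). The number of 1-handles is at most
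$$k(m+16)+(2k-1)+2k+4k+2\le k(m+25).$$
Add cancelling pairs of 1- and 2-handles to make it $t$. The cores of the 1-handles, extended to $\partial M$ along a gradient-like flow, form a tunnel system.

The surface $\phi_*$ is a component of a level of this decomposition, and we may take the flow to be vertical in a given collar. Only finitely many flow lines through $\phi_*$ descend from a 1-handle or ascend from a 2-handle. Choose a spine $K$ missing them. The Heegaard surface meets each flow line through $K$ once, and can be slid along the flow so that it does so in $K$. It then crosses $\phi_*$ from left to right. Exchanging left and right gives the second system.
\end{proof}

\section{Counting handles}

We will compress a Heegaard surface of $M|\phi_*$ in the complement of the barriers. The next lemma shows that, except at four places, the result stays close to the solid tori and the small ends. Call a connected surface \emph{large} if its genus is at least $G$.

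\begin{lemma}\label{clean}
Let $R$ be a connected, properly embedded, incompressible surface in an elementary piece. Suppose that $R$ is not a sphere, that its boundary circles, if any, are cores of the annuli, and that $R$ is not an annulus parallel into one of the annuli. Then $R$ is large or is parallel to a small end.
\end{lemma}

\begin{proof}
By Waldhausen \cite[Proposition 3.1 and Corollary 3.2]{Wa}, a connected incompressible surface in $F\times I$ whose boundary lies in $F\times0$ is parallel to a subsurface of $F\times0$. This settles $P$. It settles $U$, since a subsurface bounded by cores either lies in one annulus or contains the face. It also settles $A$ and $T$, after pushing $\partial R$ into the face.

In $Z$, isotope $R$ so that $R\cap\Delta$ contains no circles. If $R$ is closed, then it lies in a collar of an end and is parallel to that end. Otherwise cap it off with meridian discs of $\tau$ to get a closed surface $\hat R\subset\hat Z$. Each circle of $\hat R\cap(F_g^\circ\times0)$ meets $\tau$.

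The components of $\hat R\cap(F_{r+g}\times I)$ are incompressible in that product. For the boundary of a compressing disc would bound a disc in $R$, and this disc misses $\Delta$ because every component of $R\cap\Delta$ reaches $\partial R$. So some component is parallel to a subsurface $Y\subset F_{r+g}\times0$ across a region whose interior misses $\hat R$. Here $\partial Y\subset\inte F_g^\circ$.

If $Y$ contains $F_r^\circ$, then $R$ is large. If not, then $Y\subset\inte F_g^\circ$, so a subarc of $\tau$ is properly embedded in $Y$. The vertical disc over this subarc is a boundary compression of $R$ along a spanning arc of a subannulus between two adjacent circles of $\partial R$. Since $R$ is incompressible and $Z$ is irreducible, $R$ is parallel to that subannulus, which was excluded.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Let $k=\lceil\sqrt t/5\rceil$, and let $m=2g$ be the largest even integer with $k(m+25)\le t$. Since $t\ge100$, we have $k\ge2$ and $g\ge1$. Also
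$$3(k-1)m\ge3(k-1)\Big(\frac tk-27\Big)=3t-\frac{3t}k-81(k-1)\ge3t-32\sqrt t.$$
Take $M$ and the two tunnel systems of Lemma \ref{upper}. Suppose that they have a common stabilization with $n<3(k-1)m$ arcs. Stabilizations can be made in small balls missing the spines, so the stabilized Heegaard surfaces still cross $\phi_*$ in opposite directions. As $n<6kg$, their genus is at most $4G+L\le\gamma$ by \eqref{boundary}, and $n<2\genus(\phi_*)-1$. By Lemma \ref{cutting} ii), $h(M|\phi_*)\le n$ with both copies of $\phi_*$ outgoing. This contradicts the following lemma.\qed

\begin{lemma}\label{lower}
Let $M'=M|\phi_*$, with both copies of $\phi_*$ outgoing. Then $h(M')\ge3(k-1)m$.
\end{lemma}

\noindent\emph{Proof.} Put $n=h(M')$ and suppose that $n<3(k-1)m$. The solid tori make $M'$ connected. By \eqref{boundary} a minimal Heegaard surface has genus at most $4G+L$.

\vskip8pt
\noindent\emph{Step 1: choosing the halfway level.} Let $f$ be a sweepout by minimal Heegaard surfaces. By Lemma \ref{crossing}, each of the $2k-2$ noncentral pins has a product for which $\alpha(f)<\omega(f)$. Order these pins by $\alpha(f)$, and let $v$ be slightly larger than the $(k-1)$-st value. Then each of the first $k-1$ pins has a spine below $v$, and each of the others has a spine above $v$. By Lemma \ref{barrier}, the surface $f^{-1}(v)$ also misses a spine of some leaf of the extended barrier of each site. All these products can be chosen disjoint.

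Move the chosen leaves to the barriers by an ambient isotopy. Surger away the trivial curves of intersection, and push the peripheral ones into the extensions. The surface is now disjoint from the union $\Phi$ of the barriers of the noncentral pins and the unextended barriers of the sites. By Lemma \ref{irreducible} no barrier lies in a ball, so $M'\setminus\Phi$ is irreducible. Compress the surface there as far as possible and delete spheres. By Lemma \ref{surgery} we obtain a dividing surface $\Sigma$ without spheres, incompressible in $M'\setminus\Phi$, of cost at most $n$ and total genus at most $4G+L$. Exactly $k-1$ of the barriers of the pins are lower.

Isotope $\Sigma$ off all the summing discs. Subject to this, make it meet the annuli of the elementary pieces minimally. Cutting a half of a pin along its summing disc leaves two collars, which we absorb into the adjacent main pieces. Then Lemma \ref{clean} applies to each component of the intersection of $\Sigma$ with an elementary piece. In $D_i\times S^1$ the surface consists of incompressible annuli, which we may take to be of the form $(\text{chord})\times S^1$.

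\vskip8pt
\noindent\emph{Step 2: locating the large components.} Consider the four sequences of sites $(N_i)$, $(S_i)$, $(\bar N_i)$ and $(\bar S_i)$. Each leads from an outer end, which is lower, to a copy of $\phi_*$, which is upper. A main piece containing no large component has its face and its large end on the same side of $\Sigma$. So each sequence contains a large component. Since $4G+L<5G$, each contains exactly one. Moreover the components of $\Sigma$ which contain none of these four have total genus at most $L$.

It follows that for some $a$ and $b$ the lower pins are the first $a$ on the left and the first $b$ on the right, and that the large components lie in left zone $a+1$ and right zone $b+1$. Since $a+b=k-1$, these two zones are tied to each other. Call the other zones \emph{good}. In a good zone, $\Sigma$ meets each site only in surfaces parallel to small ends. So the component of the site cut along $\Sigma$ which contains the barrier is a copy of the whole site. Call it the \emph{body} of the site.

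The bodies are lower in left zones $1,\dots,a$ and right zones $1,\dots,b$, and upper in the remaining good zones. Thus of two tied good zones, one is lower and the other upper.

\vskip8pt
\noindent\emph{Step 3: separating the sites.} Cut $M'$ along $\Sigma$. The components have total handle number at most $n$, and each has nonnegative handle number. The barrier of a noncentral pin lies, with its two summing discs, in one component. It is a barrier there, of distance at least its distance in $M$. Apply Lemma \ref{cutting} i) to these barriers one after another. This is allowed because the Heegaard genus of a component never exceeds $n+1$ plus the total genus of $\partial M$, $\Sigma$ and the barriers of the pins, which is less than $\gamma$. We obtain connected cobordisms $C$ with
$$\sum h(C)\le n.$$
By \eqref{boundary}, $\sum e(C)=2$. By Lemma \ref{basic} ii) the positive terms of this sum add up to at most $n$. Hence $|e(C)|\le n$ for every $C$.

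Let $C$ contain the bodies of a good zone. It contains no other body, since the tied zone is on the other side of $\Sigma$. On its exit side $\partial C$ has a copy of the barrier of a pin. On its entrance side it has another such copy, or two outer ends. Each of the two sides has $x\ge2G-2$, and the rest of $\partial C$ has total genus at most $2L$ and contains no sphere. If the two sides were both incoming or both outgoing, then $|e(C)|\ge4G-4-2L>n$. So one is incoming and the other outgoing.

The outer ends are incoming and the copies of $\phi_*$ are outgoing. The two copies of any other cut barrier have opposite types. Inducting upwards from zone 1 through the lower zones, and downwards from zone $k$ through the upper ones, we find that every good zone has incoming entrance side and outgoing exit side.

Finally cut along the summing discs of all the pins. By \eqref{haken} the total handle number is still at most $n$, and each component still has nonnegative handle number. Now each body has its entrance as an incoming boundary component and its exit as an outgoing one.

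\vskip8pt
\noindent\emph{Step 4: three components for each solid torus.} Fix two tied good zones, with sites $N,\bar N,S,\bar S$ and solid torus $D\times S^1$. The chords of $\Sigma$ cut $D$ into regions, and each body is attached along one arc to one region. Every other part of a site which meets $D\times S^1$ is a product $F_1^\circ\times I$, attached along one arc. So two bodies lie in the same component only if they are attached to the same region.

The bodies of $N$ and $S$ are on one side of $\Sigma$, and those of $\bar N$ and $\bar S$ are on the other. If $N$ and $S$ are attached to the same region, then that region separates the arc of $\bar N$ from the arc of $\bar S$. Hence the four bodies lie in at least three components.

Each such component $C$ has $h(C)\ge m$. If $C$ contains the body of $N$ or $\bar N$, apply Lemmas \ref{basic} iii) and \ref{gluing} ii) with trivial coefficients. Otherwise $C$ consists of the body of one of $S$ and $\bar S$, a solid torus, and some products $F_1^\circ\times I$. The local system of Lemma \ref{gluing} extends over the solid torus, with $S^1$ acting by $-1$, and over each product by \eqref{matrices}. The same two lemmas then apply.

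There are $k-1$ pairs of tied good zones, and different pairs give different components. Therefore $n\ge3(k-1)m$, a contradiction.\qed

\section{Appendix: Proof of Lemma \ref{barrier}}

The argument is a version of those of Scharlemann--Tomova \cite{STo} and Johnson \cite{Jo1}. We include it because $\phi$ may have boundary and the conclusion is needed for every member of the family. Put $d=d(\phi)$.

\vskip6pt
\noindent\emph{Choice of the product.} On each side of $\phi$ take a compressing disc and a short arc crossing it once. After a perturbation, no $H_u$ contains either arc. Enlarge the collar across neighborhoods of the two discs, so that each extreme leaf contains a thin tube around one of the arcs. By compactness, if the tubes are thin enough, then each $H_u$ misses a meridian of each tube. Thus $H_u$ misses a curve of $\mD_0$ in $\phi_0$ and a curve of $\mD_1$ in $\phi_1$. This persists under small perturbations.

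Next perturb the projection to $I$. Since the family has at most two parameters, multijet transversality allows us to assume that the restriction of the projection to each $H_u$ has finitely many critical points, all of type $A_1$, $A_2$ or $A_3$, with at most three on any level. So each $H_u\cap\phi_y$ is a graph with at most three singular points, each of valence at most four. In particular each of its components has Euler characteristic at least $-3$.

\vskip6pt
\noindent\emph{A path in the curve graph.} Suppose that $H=H_u$ meets every spine of every leaf. For a regular value $y$, let $\Gamma_y$ be the set of isotopy classes of essential curves in $H\cap\phi_y$. It is nonempty, has diameter at most one, and is constant between critical values.

For every $y$, some essential curve of $\phi_y$ misses $H$. Otherwise a regular neighborhood of some component of $H\cap\phi_y$ would have the genus of $\phi$, and so Euler characteristic at most $-5$. Hence the distance $\delta(y)$ from $\Gamma_y$ to $\mD_0$ changes by at most two across a critical value.

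We have $\delta\le1$ near $0$ and $\delta\ge d-1$ near $1$. So there are regular values $a<b$ with
$$\delta(a)\le2,\qquad\delta(b)\ge d-3,\qquad1\le\delta\le d-2\ \text{ on }[a,b].$$
For regular $y\in[a,b]$, the set $\Gamma_y$ is therefore disjoint from $\mD_0\cup\mD_1$. It follows that any curve of $H\cap\phi_y$ which bounds a disc in $H$ is trivial in $\phi_y$. If not, an innermost nontrivial curve in that disc would bound a compressing disc for $\phi_y$. It would be essential, since $\phi$ is a barrier, and so would belong to $\Gamma_y\cap(\mD_0\cup\mD_1)$. This is already a contradiction if $H$ is a disc or a sphere.

\vskip6pt
\noindent\emph{Counting the classes.} Consider the essential curves of $H\cap\phi_y$, for regular $y\in[a,b]$, whose classes are not in $\Gamma_a\cup\Gamma_b$. They are disjoint and nontrivial in $H$, so they fall into at most $3\gamma$ parallel families in $H$. Let two of them, $c$ and $c'$, cobound an annulus $B\subset H$.

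A circle of $B\cap(\phi_a\cup\phi_b)$ which is trivial in $B$ is trivial in its leaf. Replace the outermost discs of $B$ bounded by such circles with discs in the leaves. Starting at $c$, we then get a homotopy in $\phi\times[a,b]$ which continues until it reaches $c'$ or a core of $B$ lying in $\phi_a\cup\phi_b$. The second possibility would put the class of $c$ in $\Gamma_a\cup\Gamma_b$. So $c$ and $c'$ have the same class.

Thus at most $3\gamma$ classes occur outside $\Gamma_a\cup\Gamma_b$, and $\delta$ takes at most $3\gamma+4$ values on $[a,b]$. Since it moves from at most $2$ to at least $d-3$ in steps of at most two, it takes at least $(d-3)/2$ values. Hence $d\le6\gamma+11$, contrary to hypothesis.\qed

\end{document}
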